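\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitions*}{Definitions}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}} \def\QQ{{\mathbb Q}} \def\RR{{\mathbb R}}
\def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cE{\mathcal{E}} \def\cG{\mathcal{G}} \def\cX{\mathcal{X}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}
\title{A short construction of an invariant partition\\
of the torus into pseudo-circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'eguin, Crovisier and J\"ager proved that a minimal, analytic,
area-preserving pseudo-rotation of the $2$-torus can have an irrational
circle factor all of whose fibres are pseudo-circles. We give a short
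proof, based on Baire's theorem and on the $N$-th iterate of the map
$t\mapsto t+\frac1N\sin(2\pi N^2t)$.
\end{abstract}

\section{Introduction}

A continuum is a non-empty compact connected metric space. Among the
wildest continua met in surface dynamics is Bing's
\emph{pseudo-circle}~\cite{bing}. By Fearnley's uniqueness
theorem~\cite{fearnley,fearnley2}, a continuum is homeomorphic to it if
and only if:
\begin{itemize}
\item[--] it embeds in the plane as a separating set;
\item[--] it is circularly chainable: it has open covers
  $(U_i)_{i\in\ZZ/n\ZZ}$ of arbitrarily small mesh in which $U_i$ meets
  $U_j$ exactly when $i-j\in\{-1,0,1\}$;
\item[--] it is hereditarily indecomposable: no subcontinuum is the
  union of two strictly smaller continua.
\end{itemize}
(Fearnley assumes that the continuum is planar and not chainable. This
follows from the first item, since chainable continua never separate the
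plane.)

Invariant pseudo-circles were found by Handel~\cite{handel} for smooth
area-preserving maps, and later by Herman~\cite{herman},
Kennedy and Yorke~\cite{KY} and Ch\'eritat~\cite{cheritat} in other
settings. On the topological side, Prajs~\cite{prajs} filled the annulus
with pseudo-arcs. B\'eguin, Crovisier and J\"ager~\cite{BCJ} then showed
that pseudo-circles can fill the whole torus and be permuted by an
analytic map. Our aim is a simpler proof of their theorem. We write
$\TT^d=\RR^d/\ZZ^d$, and $\diff^\omega_{\mathrm{vol},0}(\TT^2)$ stands
for the group of area-preserving real-analytic diffeomorphisms isotopic
to the identity. A vector $\alpha\in\RR^2$ is \emph{totally irrational}
if $1,\alpha_1,\alpha_2$ are independent over $\QQ$.

\begin{theorem*}[\cite{BCJ}]
There are $f\in\diff^\omega_{\mathrm{vol},0}(\TT^2)$, a totally
irrational vector $\alpha=(\alpha_1,\alpha_2)$ and a continuous map
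$p\colon\TT^2\to\TT^1$ such that:
\begin{itemize}
\item[--] $f$ is minimal and has a lift with rotation set $\{\alpha\}$;
\item[--] $p\circ f=p+\alpha_1$;
\item[--] for every $x\in\TT^1$, the fibre $p^{-1}(x)$ is a
  pseudo-circle.
\end{itemize}
In particular, the fibres of $p$ form an $f$-invariant partition of
$\TT^2$ into pseudo-circles.
\end{theorem*}

The map $f$ obtained below is moreover uniquely ergodic, a possibility
which is mentioned without proof in~\cite{BCJ}.
\medskip

\noindent{\it Idea of the construction.} We consider all conjugates
$HR_\alpha H^{-1}$ of translations, each with its circle factor
$\pi_1H^{-1}$, and show that a generic element of the closure of this
family satisfies the theorem. The conclusions follow from countably many
open conditions. All of them hold for the conjugates of minimal
translations, except for those giving hereditary indecomposability.
These ask that, when two continua of a fibre meet, one is almost
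contained in the other. To make them dense we use one explicit shear,
whose profile is an iterate of $g(t)=t+\frac1N\sin(2\pi N^2t)$. Under
$g$, every interval longer than $N^{-2}$ grows by about $1/N$ at both
ends, and no interval grows faster. So, of two intervals which meet, the
first to reach the length $N^{-2}$ almost contains the other during the
remaining iterations, unless it was that long from the start. In that
case it ends up covering the circle.

In~\cite{BCJ}, the fibres are obtained from an inductive construction of
circular chains, each crooked inside the previous one. That construction
starts from Bing's crooked interval maps, which have to be made periodic
and analytic and then compared with the chains in the universal cover.
Here the observation above (Lemma~\ref{l.sine}) replaces all of these
steps, and no relation between chains at different scales is needed.
Apart from textbook facts, we only use the characterization of the
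pseudo-circle recalled above.
\medskip

Several ingredients are borrowed. Approximation by conjugation is due to
Anosov and Katok~\cite{AK}, and its Baire category form, including the
argument for unique ergodicity, to Fathi and Herman~\cite{FH}. From
\cite{BCJ} we take two ideas: to make the maps $\pi_1H^{-1}$ converge
although the conjugacies diverge, and to achieve this by shearing in an
almost vertical rational direction. Treating hereditary
indecomposability as a generic property goes back to Bing~\cite{bing}
for continua, and to Levin~\cite{levin} and
Krasinkiewicz~\cite{krasinkiewicz} for the fibres of continuous maps.
Iteration was used to create crookedness by Henderson~\cite{henderson}
and by Minc and Transue~\cite{MT}; see also~\cite{KY}. We have not found
Lemma~\ref{l.sine} in the literature.

\section{A criterion for the fibres to be pseudo-circles}

We denote by $\pi_1,\pi_2\colon\TT^2\to\TT^1$ the coordinate
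projections, by $d$ the usual distance on $\TT^1$ and the associated
maximum distance on $\TT^2$, and by $R_\alpha$ the translation
$z\mapsto z+\alpha$.

\paragraph{2.a -- Crooked maps and narrow maps.}

\begin{definitions*}
Let $p\colon\TT^2\to\TT^1$ be continuous and let $\varepsilon>0$.
\begin{itemize}
\item[--] $p$ is \emph{$\varepsilon$-crooked} if, for any two
  intersecting continua lying in a fibre of $p$, one of them is
  contained in the open $\varepsilon$-neighbourhood of the other.
\item[--] $p$ is \emph{$\varepsilon$-narrow} if there is a homeomorphism
  $H$ of $\TT^2$, homotopic to the identity, such that $p(z)\neq p(z')$
  whenever $z,z'$ lie on the same loop $H(\TT^1\times\{y\})$ and
  $d(z,z')\geq\varepsilon$.
\end{itemize}
\end{definitions*}

\begin{lemma}\label{l.open}
Both conditions are open in $C^0(\TT^2,\TT^1)$.
\end{lemma}

\begin{proof}
For narrowness, keep the same $H$ and note that the pairs $(z,z')$ in
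the definition form a compact set.

Now let $p_k\to p$, where no $p_k$ is $\varepsilon$-crooked. Some fibre
of $p_k$ contains intersecting continua $K_k,L_k$ with points
$z_k\in K_k$, $w_k\in L_k$ such that $d(z_k,L_k)\geq\varepsilon$ and
$d(w_k,K_k)\geq\varepsilon$. The subcontinua of $\TT^2$ form a compact
space for the Hausdorff distance~\cite[Chapter~IV]{nadler}, so along a
subsequence $K_k,L_k,z_k,w_k$ converge to some $K,L,z,w$. The continua
$K\ni z$ and $L\ni w$ meet and lie in a fibre of $p$, and
$d(z,L)\geq\varepsilon$, $d(w,K)\geq\varepsilon$. Hence $p$ is not
$\varepsilon$-crooked.
\end{proof}

\begin{proposition}\label{p.criterion}
If $p$ is homotopic to $\pi_1$, and is $\varepsilon$-narrow and
$\varepsilon$-crooked for every $\varepsilon>0$, then every fibre
$C=p^{-1}(x)$ is a pseudo-circle.
\end{proposition}

\begin{proof}
\emph{$C$ is a circularly chainable continuum.} Given $\varepsilon$,
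take $H$ from the definition of narrowness and let
$u\colon C\to\TT^1$ be the restriction of $\pi_2H^{-1}$. The fibres of
$u$ have diameter less than $\varepsilon$. Also $u$ is onto, because $p$
has degree one on each loop $H(\TT^1\times\{y\})$. By compactness, all
sufficiently short arcs have preimages of diameter less than
$\varepsilon$. So a fine circular chain of open arcs covering $\TT^1$
pulls back to a circular chain of mesh less than $\varepsilon$ covering
$C$. If $C$ were the disjoint union of two non-empty compact sets, then
for $\varepsilon$ smaller than their distance, their images under $u$
would disconnect $\TT^1$. Hence $C$ is connected.

\emph{$C$ embeds in the plane and separates it.} Lift $p$ to a map
$P\colon\RR\times\TT^1\to\RR$ with $P(s+1,y)=P(s,y)+1$, and lift $x$ to
$\tilde x\in\RR$. The set $P^{-1}(\tilde x)$ is compact and projects
bijectively, hence homeomorphically, onto $C$. It separates the two ends
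of $\RR\times\TT^1\simeq\RR^2\setminus\{0\}$, since $P$ tends to
$\pm\infty$ there.

\emph{$C$ is hereditarily indecomposable.} Let a subcontinuum of $C$ be
the union of two continua $K$ and $L$. They intersect, so for each $n$
one of them lies in the $\frac1n$-neighbourhood of the other. One of the
two alternatives occurs for infinitely many $n$, and thus $K\subset L$
or $L\subset K$.
\end{proof}

\paragraph{2.b -- The space of the construction.}
Let $\cE$ be the set of entire maps $F\colon\CC^2\to\CC^2$ which send
$\RR^2$ into itself, commute with the translations of $\ZZ^2$ and
satisfy $\det DF=1$. It is closed in the Fr\'echet space of entire maps,
with the topology of locally uniform convergence. Each $F\in\cE$ induces
a local diffeomorphism $f$ of $\TT^2$ homotopic to the identity. This is
a covering of degree one, hence a diffeomorphism. As homotopic
homeomorphisms of the torus are isotopic,
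$f\in\diff^\omega_{\mathrm{vol},0}(\TT^2)$.

Let $\cG$ be the group of those $H\in\cE$ which have an inverse in
$\cE$; we keep the letter $H$ for the induced map of $\TT^2$. For
$H\in\cG$ and $\alpha\in\RR^2$, define the \emph{model}
$$
M(H,\alpha)=\big(HR_\alpha H^{-1},\ \pi_1H^{-1},\ \alpha\big)
\ \in\ \cE\times C^0(\TT^2,\TT^1)\times\RR^2 .
$$
The closure $\cX$ of the set of models is non-empty and completely
metrizable. Since $M(H,\alpha)$ is continuous in $\alpha$, the models
with $\alpha\in\QQ^2$ are dense in $\cX$, and so are the models with
$\alpha$ totally irrational. Every $(F,p,\alpha)\in\cX$ satisfies
\begin{equation}\label{e.closed}
p\text{ is homotopic to }\pi_1,\qquad p\circ f=p+\alpha_1,\qquad
\int_{\TT^2}(F-\id)=\alpha .
\end{equation}
Indeed these conditions are closed and hold for models. For the last
one, note that $H$ preserves area and that
$(F-\id)\circ H=\alpha+\eta\circ R_\alpha-\eta$, where $\eta=H-\id$ is
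$\ZZ^2$-periodic.

\paragraph{2.c -- Generic properties.}
Fix a dense sequence $(\varphi_j)$ in $C^0(\TT^2,\RR)$. For
$k\in\ZZ^2\setminus\{0\}$ and $j,n\geq1$, consider the following
conditions on $(F,p,\alpha)\in\cX$.
\begin{enumerate}
\item\label{c.irr} $\langle k,\alpha\rangle\notin\ZZ$.
\item\label{c.erg} For some $m\geq1$, one has
  $\big\|\frac1m\sum_{i=0}^{m-1}\varphi_j\circ f^i
  -\int_{\TT^2}\varphi_j\big\|_\infty<\frac1n$.
\item\label{c.narrow} $p$ is $\frac1n$-narrow.
\item\label{c.crooked} $p$ is $\frac1n$-crooked.
\end{enumerate}
Each of these countably many conditions is open, the last two by
Lemma~\ref{l.open}. Conditions \ref{c.irr}--\ref{c.narrow} are dense,
because they hold for every model $M(H,\alpha)$ with $\alpha$ totally
irrational. For condition~\ref{c.erg} this is Weyl's uniform
equidistribution theorem applied to $\varphi_j\circ H$, and for
condition~\ref{c.narrow} one uses $H$ itself. Condition~\ref{c.crooked}
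is dense as well; this is proved in Section~\ref{s.shear}.

\paragraph{2.d -- Proof of the theorem.}
By Baire's theorem, some $(F,p,\alpha)\in\cX$ satisfies all the
conditions of 2.c. By condition~\ref{c.irr}, $\alpha$ is totally
irrational. By~\eqref{e.closed}, $p\circ f=p+\alpha_1$.
Conditions~\ref{c.narrow} and~\ref{c.crooked} and
Proposition~\ref{p.criterion} show that all the fibres of $p$ are
pseudo-circles.

Integrating condition~\ref{c.erg} against an $f$-invariant probability
measure $\mu$ gives $\int\varphi_j\,d\mu=\int_{\TT^2}\varphi_j$ for all
$j$. So the area is the only such measure. Every non-empty compact
invariant set carries an invariant probability measure, hence is the
whole torus: $f$ is minimal. Finally, unique ergodicity makes the
Birkhoff averages of continuous functions converge uniformly. For the
function $F-\id$ this reads, by~\eqref{e.closed},
$$
\frac{F^m(z)-z}{m}\longrightarrow\alpha
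\quad\text{uniformly in }z\in\RR^2 .
$$
Thus the rotation set of $F$ is $\{\alpha\}$. \qed

\section{Construction of crooked models}\label{s.shear}

It remains to prove that condition~\ref{c.crooked} is dense. Everything
depends on a single integer $N\geq2$. We set
$$
a=\frac1N,\qquad \delta=\frac1{N^2},\qquad
g(t)=t+a\sin(2\pi t/\delta),\qquad
\theta=g^N=g\circ\dots\circ g .
$$

\paragraph{3.a -- Iterating a sine wave.}
For a compact interval $I=[s,t]$, possibly a point, and $r\geq 0$, write
$|I|=t-s$ and $V_r(I)=[s-r,t+r]$.

\begin{lemma}\label{l.sine}
Let $I,J\subset\RR$ be compact intervals which intersect. After
exchanging them if necessary, $\theta(J)\subset V_{3a}(\theta(I))+\ZZ$.
\end{lemma}

\begin{proof}
For every compact interval $A=[s,t]$ and every $k\geq0$,
\begin{align}
g^k(A)&\subset V_{ka}(A),\label{e.upper}\\
g^k(A)&\supset V_{k(a-\delta)}(A)
\qquad\text{if }|A|\geq\delta.\label{e.lower}
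\end{align}
The first inclusion holds because $|g-\id|\leq a$. For the second,
$g-\id$ takes the value $-a$ in $[s,s+\delta]$ and the value $a$ in
$[t-\delta,t]$. This gives the case $k=1$, and the general case follows
by induction since $a>\delta$.

The intervals $I_k=g^k(I)$ and $J_k=g^k(J)$ intersect for all $k$. If
both are shorter than $\delta$ for all $k\leq N$, then
$J_N\subset V_\delta(I_N)$ and we are done. Otherwise, let $m\leq N$ be
the first time at which one of them has length at least $\delta$, say
$|I_m|\geq\delta$.

If $m=0$, then $|I_N|\geq 2N(a-\delta)\geq1$ by~\eqref{e.lower}, so
$I_N+\ZZ=\RR$.

If $m\geq1$, then $|J_{m-1}|<\delta$. Hence $|J_m|<2a+\delta$
by~\eqref{e.upper}, and $J_m\subset V_{2a+\delta}(I_m)$. Apply
\eqref{e.upper} to $J_m$ and \eqref{e.lower} to $I_m$, with $k=N-m$:
$$
J_N\ \subset\ V_{ka+2a+\delta}(I_m)\ \subset\ V_{2a+(k+1)\delta}(I_N).
$$
As $(k+1)\delta\leq N\delta=a$, the lemma follows.
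\end{proof}

\paragraph{3.b -- The shear $S_N$.}
The function $\Theta=\theta-\id$ is entire and $\delta$-periodic. On
$\RR$ it is real and satisfies $|\Theta|\leq Na=1$. Define
$$
S_N(x,y)=(x,y)+\Theta(y-Nx)\cdot\Big(\frac1N,\,1\Big).
$$

\begin{proposition}\label{p.shear}
The map $S_N$ belongs to $\cG$ and commutes with $R_\alpha$ for all
$\alpha\in\frac1N\ZZ^2$. The map $\pi_1S_N^{-1}$ is uniformly
$\frac1N$-close to $\pi_1$ and is $\frac4N$-crooked.
\end{proposition}

\begin{proof}
The linear form $y-Nx$ vanishes on $(\frac1N,1)$. Therefore
$\det DS_N=1$, and $S_N^{-1}$ is obtained by changing $\Theta$ into
$-\Theta$. A translation by a vector of $\frac1N\ZZ^2$ changes $y-Nx$ by
a multiple of $\delta$, so it commutes with $S_N$. In particular
$S_N\in\cG$. Since $|\Theta|\leq1$, the map $S_N^{-1}$ moves the first
coordinate by at most $\frac1N$.

The fibre of $\pi_1S_N^{-1}$ over $x$ is the circle
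$S_N(\{x\}\times\TT^1)$. It is parametrized homeomorphically by
$t\in\TT^1$ through
$$
\gamma(t)=S_N(x,Nx+t)=\Big(x+\frac{\Theta(t)}N,\ Nx+\theta(t)\Big),
$$
and
$$
d\big(\gamma(t),\gamma(t')\big)\leq
\max\Big(\frac2N,\ d\big(\theta(t),\theta(t')\big)\Big).
$$
Two intersecting continua in this circle can be written $\gamma(I)$ and
$\gamma(J)$, where $I,J\subset\RR$ are intersecting compact intervals.
By Lemma~\ref{l.sine}, up to exchanging $I$ and $J$, every point of
$\gamma(J)$ is at distance at most $\frac3N$ from $\gamma(I)$.
\end{proof}

\paragraph{3.c -- Choice of $N$.}
Fix $n\geq1$ and a model $M(H,\alpha)$ with $\alpha\in\QQ^2$. Let $N$
tend to infinity through integers such that $N\alpha\in\ZZ^2$. By
Proposition~\ref{p.shear},
$$
M(HS_N,\alpha)=\big(HR_\alpha H^{-1},\ \pi_1S_N^{-1}H^{-1},\ \alpha\big)
\ \longrightarrow\ M(H,\alpha).
$$
The fibres of $\pi_1S_N^{-1}H^{-1}$ are the images under $H$ of the
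fibres of the $\frac4N$-crooked map $\pi_1S_N^{-1}$. Since $H$ is
uniformly continuous on $\TT^2$, the map $\pi_1S_N^{-1}H^{-1}$ is
$\frac1n$-crooked for large $N$. The models with $\alpha\in\QQ^2$ being
dense in $\cX$, so is condition~\ref{c.crooked}. This completes the
proof of the theorem. \qed

\section{Continuity of the partition and further remarks}

The fibre $p^{-1}(x)$ depends continuously on $x$ for the Hausdorff
distance. Indeed, given $\varepsilon>0$, take $H$ from the definition of
narrowness. By compactness there is $r>0$ such that two points $z,z'$ of
a loop $H(\TT^1\times\{y\})$ with $d(p(z),p(z'))<r$ satisfy
$d(z,z')<\varepsilon$. Each of these loops meets every fibre. So the
fibres over two points at distance less than $r$ are $\varepsilon$-close.
\medskip

The conclusions of the theorem hold on a residual subset of $\cX$, and
$\cX$ contains $(R_\beta,\pi_1,\beta)$ for every $\beta\in\RR^2$. Hence
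$f$ can be taken arbitrarily close to any given translation, uniformly
on any given complex strip around the torus, with $p$ arbitrarily close
to $\pi_1$. On the other hand, as in~\cite{BCJ}, the argument does not
prescribe the rotation vector $\alpha$ exactly.

\end{document}
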